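\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\B{\mathbb{B}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Hscr{\mathscr{H}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Pscr{\mathscr{P}}
\newcommand\Sscr{\mathscr{S}}
\newcommand\Id{\mathrm{Id}}
\newcommand\Th{\mathrm{Th}}
\newcommand\dist{\mathrm{dist}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\renewcommand\Re{\operatorname{Re}}
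\renewcommand\Im{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\LARGE The optimal dimension for Euclidean\\[2mm] neighbourhoods of Stein subvarieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{6mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Let $M$ be an $m$-dimensional Stein subvariety of a complex manifold of dimension $n\ge3$, and let $K$ be a compact set which meets $M$ in an $\Oscr(M)$-convex set and is polynomially convex in some chart. Under a necessary condition on the tangent bundle, we prove that $K\cup M$ has a neighbourhood biholomorphic to a Runge domain in $\C^n$ whenever $m<n$. The image of $M$ can be made closed in $\C^n$ if $n\ge 2m$, and this bound is optimal. For submanifolds with $n>3m/2$ we find the only obstruction to closedness. This settles a problem of Forstneri\v c.

\vspace*{0.2cm}
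\noindent{\bf Keywords}\hspace*{0.1cm} Stein space, proper holomorphic embedding, Runge domain, Thom space

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32E10; 32E20; 32E30; 32H02; 32M17
}
\end{quote}

\section{Introduction}

An open set in an $n$-dimensional complex manifold is called Euclidean if it is biholomorphic to an open set in $\C^n$. One would like to know which sets have Euclidean neighbourhoods, and how well the coordinates can be controlled. Forstneri\v c \cite[Theorem 1.1]{F22} considered the union of a compact set $K$, near which coordinates are given, and a Stein submanifold $M$ of dimension $m$. For $n\ge 2m+1$ he constructed coordinates near $K\cup M$ which approximate the given ones and make $M$ closed in $\C^n$. He asked whether $n\ge[3m/2]+1\ge4$ suffices \cite[Problem 1.6]{F22}. The following theorem gives the optimal bound and shows that the answer is negative.

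\begin{theorem}\label{th:main}
Let $X$ be a complex manifold of dimension $n\ge3$ and $M$ a closed Stein subvariety of dimension $m<n$. Let $K\subset X$ be a compact set such that $K\cap M$ is $\Oscr(M)$-convex, and let $\Phi_0$ be a biholomorphic map from a neighbourhood of $K$ into $\C^n$ such that $\Phi_0(K)$ is polynomially convex. Assume that
\begin{equation}\label{eq:T}
d\Phi_0|_K \text{ extends to a continuous trivialization of the complex bundle } TX|_{K\cup M}. \tag{T}
\end{equation}
\begin{enumerate}[\rm (a)]
\item There is a neighbourhood $U$ of $K$ with the following property. For every $\epsilon>0$ there are an open set $\Omega\supset U\cup M$ and a biholomorphic map $\Phi$ of $\Omega$ onto a Runge domain in $\C^n$ such that $\sup_U|\Phi-\Phi_0|<\epsilon$.
\item If $n\ge 2m$, then $\Phi$ can be chosen such that $\Phi(M)$ is closed in $\C^n$.
\item For every pair $(m,n)$ with $m<n<2m$ there are data as above, with $M$ a ball, such that no biholomorphic map of a neighbourhood of $K\cup M$ into $\C^n$ maps $M$ onto a closed set.
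\end{enumerate}
\end{theorem}

Runge domains are understood to be Stein, and they may be disconnected. The variety $M$ may have arbitrary singularities. Since $X$ can be replaced by any neighbourhood of $K\cup M$, it is no restriction to ask that $M$ be closed in $X$. Condition \eqref{eq:T} is clearly necessary in (a). It is automatic for curves, but for $m\ge2$ it is stronger than triviality of $TX|_M$; see Example \ref{ex:T}.

The examples in (c) come from a topological obstruction. Let $M$ be a submanifold of pure codimension $q=n-m$ with normal bundle $\nu$. Collapsing the complement of a tubular neighbourhood of $M$ to a point gives the {\em collapse map}
\[
c:X\to\Th(\nu)
\]
to the Thom space of $\nu$. Its homotopy class does not depend on the choices. In the whole range of Forstneri\v c's problem this map is the only obstruction.

\begin{theorem}\label{th:criterion}
In the situation of Theorem \ref{th:main}, let $M$ be a submanifold of pure dimension $m$ and let $n\ge[3m/2]+1$. Then the map $\Phi$ in {\rm(a)} can be chosen with $\Phi(M)$ closed in $\C^n$ if and only if $c|_K:K\to\Th(\nu)$ is null-homotopic.
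\end{theorem}

\begin{corollary}\label{cor:criterion}
Under the hypotheses of Theorem \ref{th:criterion}, $\Phi(M)$ can be made closed if $K$ is contractible. If $M$ is connected and $n=2m-1$, it can be made closed if and only if the Poincar\'e dual of $M$ restricts to zero in $\check H^{2q}(K;\Z)$.
\end{corollary}

For $K=\varnothing$ and $M$ smooth of dimension $m\ge2$, closed embeddings in the range $n\ge[3m/2]+1$ are due to Eliashberg and Gromov \cite{EG} and Sch\"urmann \cite{Sch}; see \cite[Theorem 1.5]{F22} for their neighbourhoods. The obstruction $c|_K$ is a relative of the one in Forster's examples \cite{Fo}. The bound $n\ge2m$ is familiar from the work of Drinovec Drnov\v sek and Forstneri\v c \cite{DF} on proper maps. In dimension $2m$, the methods of \cite{DF,FR,F22} give only immersions, because they obtain injectivity from general position.

Our proof has three ingredients. First, an embedding in positive codimension can be perturbed to have polynomially convex image (Lemma \ref{lem:runge}). Second, intersections are removed by conjugates of exponential shears (Section \ref{sec:separation}). Such shears go back to Stehl\'e \cite{St}, and the use of automorphisms to push boundaries away follows Wold \cite{Wo}. The idea of contracting a convex set while fixing a polynomially convex obstacle is taken from Forstneri\v c and Ritter \cite{FR} and, in fibred form, from Kusakabe \cite{Ku}. Third, we obtain closedness by applying the bump method to the target $\C^n$, using part (a) at every step (Section \ref{sec:closed}).

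Two cases remain outside the scope of our proofs. One is $(m,n)=(1,2)$, which contains the problem of embedding open Riemann surfaces in $\C^2$. The other is the following.

\begin{problem}
Let $M$ be smooth and $m<n\le3m/2$. Can $\Phi(M)$ be made closed whenever $c$ is null-homotopic on $K\cup M$? This condition is necessary by Proposition \ref{prop:necessary}.
\end{problem}

\section{Two topological obstructions}

\begin{example}\label{ex:T}
Let $X=\C^n$ with $n\ge3$, $M=\C^2\times\{0\}$, and $\Phi_0(z)=(z_1,\ldots,z_{n-1},z_1z_n)$. This map fixes the polynomially convex circle $\Gamma=\{(e^{it},e^{-it},0,\ldots,0)\}$. If $K$ is a small polynomially convex neighbourhood of $\Gamma$, then $\Phi_0(K)$ is polynomially convex. The Jacobian $z_1$ of $\Phi_0$ winds once along $\Gamma$. So does the Jacobian of any holomorphic map $\Phi$ close to $\Phi_0$ on $K$, and hence $\Phi$ cannot be locally biholomorphic along all of $M$. Thus condition \eqref{eq:T}, which appears as hypothesis (c) in \cite[Theorem 5.2]{F22}, must also be included in \cite[Theorem 1.1]{F22} when $m\ge2$.
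\qed\end{example}

\begin{proposition}\label{prop:necessary}
Let $M$ be smooth. If a biholomorphic map $\Phi$ of a neighbourhood of $K\cup M$ into $\C^n$ maps $M$ onto a closed set, then $c$ is null-homotopic on $K\cup M$.
\end{proposition}

\begin{proof}
Choose the closed tubular neighbourhood so thin that its image is closed in $\C^n$. Then $c\circ\Phi^{-1}$ extends by the base point to the contractible space $\C^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (c)]
The inequality $n<2m$ means that $2q+1\le n$. Let $K$ be the unit sphere in $\R^{2q+1}\times\{0\}\subset\C^n$. Like every compact subset of $\R^n$, it is polynomially convex. The complex $m$-plane
\[
\Pi=\{z_1+iz_2=z_3+iz_4=\cdots=z_{2q-1}+iz_{2q}=0\}
\]
meets $K$ transversely at the two points $\pm e_{2q+1}$. Let $M$ be the open ball in $\Pi$ with centre $e_{2q+1}$ and radius $1$. Put $X=\C^n\setminus bM$ and $\Phi_0=\Id$. All the hypotheses hold, and the intersection number of $K$ and $M$ is $\pm1$. A biholomorphic map preserves this number. However, a compact cycle in $\C^n$ has intersection number zero with every closed complex submanifold.
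\end{proof}

\begin{lemma}\label{lem:null}
Let $M$ be a closed submanifold of a Stein manifold $X$, with $2q>m$. Let $L\subset X$ be compact and $\Oscr(X)$-convex, and let $A\supset L\cap M$ be a compact $\Oscr(M)$-convex set. If $c$ is null-homotopic on $L$, then it is null-homotopic on a neighbourhood of $L\cup A$.
\end{lemma}

\begin{proof}
The space $\Th(\nu)$ is $(2q-1)$-connected. By Morse theory on $M$, the groups $\check H^k(L\cup A,L;G)=\check H^k(A,A\cap L;G)$ vanish for $k>m$ and every abelian group $G$. So there is no obstruction to extending the null-homotopy to $L\cup A$, and then to a neighbourhood.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
The first claim is immediate from Theorem \ref{th:criterion}. For the second, note that $\check H^k(K;G)=0$ for $k\ge n=2q+1$, since $\Phi_0(K)$ is polynomially convex \cite{F94}. The only obstruction is therefore the primary one, with coefficients in $\pi_{2q}(\Th(\nu))=\Z$. It is the pullback of the Thom class.
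\end{proof}

\section{Hulls, caps and handles}\label{sec:hulls}

In this section $X$ is a Stein manifold of dimension $n$, $M$ is a closed subvariety, and $\wh S$ is the holomorphic hull of a compact set $S$. An {\em embedding} of $S\subset X$ is an injective holomorphic map $\Phi$ from a neighbourhood of $S$ to $\C^n$. It is a {\em Runge embedding} if $\Phi(S)$ is polynomially convex. We use the following standard facts.
\begin{enumerate}[\rm (H1)]
\item If $\wh S$ lies in an open set, then so does the hull of every compact set in a small neighbourhood of $S$.
\item If $\Phi:U\to\C^n$ is injective holomorphic, $S\subset U$, and $\wh{\Phi(S)}\subset\Phi(U)$, then $\wh{\Phi(S)}\subset\Phi(\wh S\cap U)$. This follows from the Oka--Weil theorem.
\item If $K=\wh K$ and $A\subset M$ is compact, then $\wh{K\cup A}\subset K\cup M$. If also $A$ is $\Oscr(M)$-convex and contains $K\cap M$, then $K\cup A$ is $\Oscr(X)$-convex \cite[Lemma 3.1]{F22}.
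\item If $K=\wh K$, then the pair $(X,X\setminus K)$ is $(n-1)$-connected, by Morse theory. If $X=\C^n$ and $n\ge2$, then $\C^n\setminus K$ is $(n-1)$-connected \cite{F94}.
\end{enumerate}
Let $\Phi$ be a Runge embedding of $S=\wh S$. By (H1) and (H2), every holomorphic map close to $\Phi$ on a neighbourhood of $S$ is a Runge embedding of every $\Oscr(X)$-convex set in a small neighbourhood of $S$.

A map is {\em almost proper} if the connected components of preimages of compact sets are compact. By Bishop's theorem (see \cite{Bi} and \cite[Chapter VII.C]{GR}), almost proper maps are dense among holomorphic maps $M\to\C^k$ when $k\ge\dim M$. The restriction $\Oscr(X)\to\Oscr(M)$ is open, so maps $X\to\C^k$ which are almost proper on $M$ are dense as well. Their fibres in $M$ are discrete.

\begin{lemma}\label{lem:runge}
Let $\dim M<n$, and let $K\subset S\subset K\cup M$ be compact $\Oscr(X)$-convex sets. Every embedding $\Phi$ of $S$ such that $\Phi(K)$ is polynomially convex can be approximated, uniformly on a neighbourhood of $S$, by Runge embeddings of $S$.
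\end{lemma}

\begin{proof}
Choose a plurisubharmonic exhaustion $\rho$ of $X$ such that $S\subset\{\rho<0\}$ and $\Phi$ is injective on a neighbourhood $U$ of $\{\rho\le1\}$. By the theorems of Oka--Weil and Bishop we may assume that $\Phi=(h,g):X\to\C^{n-1}\times\C$ is holomorphic and $h|_M$ is almost proper. Take open balls $\Delta'\Subset\Delta\subset\C^{n-1}$ containing $h(S)$. Let $P$ be the union of the finitely many components of $M\cap h^{-1}(\Delta)$ which meet $S$. Then $h:P\to\Delta$ is a finite map. For any $g'\in\Oscr(X)$ close to $g$ near $S$, the map $\Phi'=(h,g')$ sends $P$ onto a closed subvariety of $\Delta\times\C$. By (H3),
\begin{equation}\label{eq:hull}
\wh{\Phi'(S)}\subset\bigl(\Phi'(K)\cup\Phi'(P)\bigr)\cap\bigl(\overline{\Delta'}\times\{|z_n|\le R\}\bigr),\qquad R=1+\sup_S|g|.
\end{equation}

For $y\in\overline{\Delta'}$ choose $c_y\in(0,1)$ which is not a value of $\rho$ on the finite set $P\cap h^{-1}(y)$. The points of this set with $\rho>c_y$ have a compact neighbourhood $T_y\subset\{\rho>c_y\}$ such that $T_y\cup\{\rho\le c_y\}$ is $\Oscr(X)$-convex. There is a closed ball $\Delta_y$ around $y$ with
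\[
P\cap h^{-1}(\Delta_y)\subset T_y\cup\{\rho\le c_y\}.
\]
Cover $\overline{\Delta'}$ by finitely many such balls $\Delta_1,\ldots,\Delta_r$, numbered so that $c_1\ge\cdots\ge c_r$.

Put $g_0=g$. Choose successively $g_k\in\Oscr(X)$ very close to $g_{k-1}$ on $\{\rho\le c_k\}$ and with $|g_k|>R$ on $T_k$. By the ordering, $\Phi_k=(h,g_k)$ is close to $\Phi$ on $\{\rho\le c_k\}$. By \eqref{eq:hull}, the part of $\wh{\Phi_k(S)}$ over $\Delta_k$ lies in $\Phi_k(\{\rho\le c_k\})\subset\Phi(U)$. By (H1), the part of the hull over $\Delta_k$ stays in $\Phi(U)$ after the later steps. Hence $\wh{\Phi_r(S)}\subset\Phi(U)$.

Fix $a<0$ with $S\subset\{\rho<a\}$. If the approximations are close, then $\Phi_r(S)\subset\Phi(\{\rho\le a\})$. By (H2) we get $\wh{\Phi_r(S)}\subset\Phi(\{\rho\le a\})\subset\Phi_r(\{\rho<a/2\})$. Applying (H2) to $\Phi_r$ shows that $\Phi_r(S)$ is polynomially convex.
\end{proof}

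The next lemma is a version in Stein manifolds of a result of L\o w and Wold \cite{LW}.

\begin{lemma}\label{lem:real}
Let $N$ be a compact holomorphically convex set in a Stein manifold $Y$. Let $R\subset Y$ be a compact smooth totally real submanifold, possibly with boundary, with $\dim_\R R<\dim_\C Y$. Let $U$ be a neighbourhood of $N\cup R$. Then there are diffeomorphisms $\phi$ of $Y$, arbitrarily $\Cscr^\infty$-close to the identity and supported in any given neighbourhood of $\overline{R\setminus N}$, such that the hull of $\phi(N\cup R)$ lies in $U$.
\end{lemma}

\begin{proof}
Cover $\overline{R\setminus N}$ by small compact $\Oscr(Y)$-convex pieces $R_1,\ldots,R_r\subset R$. We take each of them to be a graph over a subset of $\R^{\dim R}$ in a chart formed by global functions. Suppose that the hull of $N\cup R_1\cup\cdots\cup R_{i-1}$ has a compact $\Oscr(Y)$-convex neighbourhood $H\subset U$. The following perturbations are taken so small that the former set stays in $H$.

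Approximating the last component of the graph by a polynomial, we move $R_i$ into $\{f=0\}$, where $f\in\Oscr(Y)$ and $df\ne0$ on $R_i$. Given $y\notin U$, choose $h\in\Oscr(Y)$ with $|h|<1$ near $R_i$ and $|h|>1$ on a compact neighbourhood $T$ of $y$. For large $k$ the function $f+h^k$ has no zeros on $T$, and a small perturbation moves $R_i$ into its zero set. By (H3) the hull of $H\cup R_i$ then misses $T\setminus U$, and by (H1) this persists under further small perturbations. All these hulls lie in a fixed compact set. After finitely many repetitions the hull of $H\cup R_i$ therefore lies in $U$, which completes the induction.
\end{proof}

\begin{definition}
Let $S\subset X$ be compact and $\Oscr(X)$-convex.
\begin{enumerate}[\rm (a)]
\item Let $z:U\to\C^n$ be a chart on $X$ and $x_1=\Re z_1$. The set $B=S\cap U\cap\{x_1\ge-2\}$ is a {\em cap} of $S$ if $z(B)$ is compact and convex and meets both $\{x_1=-2\}$ and $\{x_1>0\}$. We write
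\[
B[a,b]=B\cap\{a\le x_1\le b\},\qquad S_t=S\setminus(B\cap\{x_1>t\}),
\]
and say that $S$ arises from $S_0$ by adding a cap.
\item A {\em handle} attached to $S$ is a smoothly embedded closed totally real disc $D$ such that $D\cap S=bD$ and $S\cup D$ is $\Oscr(X)$-convex.
\end{enumerate}
\end{definition}

For a cap and $-2<t<a\le b$ we have:
\begin{equation}\label{eq:capconvex}
S_t\cup B[a,b],\ \ S_t\ \text{ and }\ B[a,b]\ \text{ are $\Oscr(X)$-convex}.
\end{equation}
Indeed, $z(B[-2,t]\cup B[a,b])$ is a union of two disjoint convex sets, so it is the zero set of a continuous plurisubharmonic function $u\ge0$. For $\epsilon>0$ the function $\max\{u\circ z-\epsilon,0\}$ extends by zero from a neighbourhood of $B$ to a plurisubharmonic function near $S$. This proves the claim for the union, and hence for its two parts.

In particular, $(S_b,B[a,\infty])$ is a Cartan pair for $-2<a<b$. Forstneri\v c's {\em splitting lemma} (see \cite[Theorem 4.1]{F03} and \cite[Theorem 3.7]{F22}) says the following. Given a neighbourhood $C$ of $B[a,b]$, there are neighbourhoods $A'\supset S_b$ and $B'\supset B[a,\infty]$ such that every injective holomorphic map $\gamma:C\to X$ close to the identity satisfies
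\[
\gamma\circ\beta=\alpha\quad\text{on }A'\cap B'.
\]
Here $\alpha:A'\to X$ and $\beta:B'\to X$ are injective holomorphic maps which tend to the identity as $\gamma$ does.

We use the bump method in the following form.

\begin{lemma}\label{lem:bump}
Let $K\subset X$ and $A\subset M$ be compact $\Oscr(X)$-convex sets with $K\cap M\subset A$ and $A\cap M_{\rm sing}\subset K$; the case $M=X$ is allowed. Let $\Sscr$ be the family of compact $\Oscr(X)$-convex sets $S$ with $K\subset S\subset K\cup M$. Suppose that a subfamily $\Pscr\subset\Sscr$ contains $K$ and has the following properties.
\begin{enumerate}[\rm (i)]
\item Every $S\in\Pscr$ has a neighbourhood such that all members of $\Sscr$ contained in it belong to $\Pscr$.
\item $\Pscr$ is closed under adding caps in $M\setminus K$.
\item $\Pscr$ is closed under attaching handles in $M_{\rm reg}$.
\end{enumerate}
Then $K\cup A\in\Pscr$. If $M=X=\C^n$, it suffices to check {\rm(ii)} for charts given by automorphisms of $\C^n$.
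\end{lemma}

\begin{proof}
Choose a compact $\Oscr(X)$-convex neighbourhood $K_1$ of $K$ inside the neighbourhood from (i), and a smooth plurisubharmonic function $\psi\ge0$ with zero set $K_1$. Choose a strongly plurisubharmonic exhaustion $\rho$ which is negative on $K\cup A$ and positive on $M_{\rm sing}\setminus\mathring K_1$. The sets $K\cup(M\cap\{\rho+t\psi\le0\})$ belong to $\Pscr$ for large $t$ and contain $K\cup A$ for $t=0$. They change only in $M_{\rm reg}\setminus\mathring K_1$. For generic $\rho$ one passes from large $t$ to $t=0$ by finitely many handle attachments, convex bumps, and applications of (i). This is the geometric scheme of Oka theory; see \cite[Sections 5.10--5.13]{F17} and \cite[proof of Proposition 5.1]{F10}.

Here a convex bump is a pair $S\subset S'$ in $\Sscr$ with $S'\setminus S\Subset U$, where $U$ is a chart disjoint from $K$ in which $S\cap U\ne\varnothing$ and $S'\cap U$ are convex. Bumps arise by subtracting small cut-off functions from a strongly plurisubharmonic function, which is strongly convex in a suitable chart near any noncritical point. In $\C^n$ such a chart can be approximated near the point by an automorphism.

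It remains to reduce bumps to caps. Let $S\in\Pscr$, and let $U_0\supset S$ be an open set as in (i). For $x\in S'\setminus U_0$, an affine change of the chart gives $x_1\le-3$ on $S\cap U$ and $x_1(x)>0$. Then $S'\cap U\cap\{x_1\ge-2\}$ is a cap of $S'$. Finitely many of the sets $U\cap\{x_1>0\}$ cover $S'\setminus U_0$, and we remove them from $S'$ one after another. The intermediate sets belong to $\Sscr$ by \eqref{eq:capconvex} and meet $U$ in convex sets. The last one lies in $U_0$. Reversing the steps gives $S'\in\Pscr$.
\end{proof}

\begin{lemma}\label{lem:handle}
Let $D$ be a handle attached to $S$ and $\Theta$ a trivialization of $TX$ near $S\cup D$. Let $g:U\cup D\to\C^n$ be continuous, and holomorphic with $dg=\Theta$ on a neighbourhood $U$ of $S$. Then $g$ can be approximated uniformly, without changing it near $S$, by a map $g_1$ which is a smooth totally real immersion on $D$.

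Moreover, let $g_2$ be smooth and $\Cscr^1$-close to $g_1$ on $D$, and equal to $g$ near $S$. Then $g_2$ can be approximated by holomorphic immersions $G$ of neighbourhoods of $S\cup D$ with $dG$ homotopic to $\Theta$. The approximation holds in $\Cscr^3(D)$, and uniformly on any sufficiently small neighbourhood of $S$ near whose closure $g_2=g$.
\end{lemma}

\begin{proof}
The relative $\Cscr^0$-dense h-principle for totally real immersions \cite[Section 2.4.5]{Gr} gives $g_1$ such that $dg_1|_{TD}$ is homotopic to $\Theta|_{TD}$ through totally real monomorphisms, relative to a neighbourhood of $S$. Lifting the homotopy, we extend $dg_2|_{TD}$ to a trivialization $\Theta_2$ along $D$ which equals $\Theta$ near $S$ and is homotopic to it. As in \cite[Section 4]{F22}, thicken $D$ to a totally real strip of dimension $n$. Extend $g_2$ to the strip with differential $\Theta_2$ along $D$, and apply the Mergelyan theorem \cite[Theorem 20]{FFW} to the union of the strip and a small neighbourhood of $S$.
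\end{proof}

\section{A separation lemma for automorphisms}\label{sec:separation}

\begin{definition}
Let $\pi:\C^n\to\C^j$ be a complex affine map. A compact set $Q\subset\C^n$ is {\em separable} from a compact set $Z$ {\em over $\pi$} if there are an automorphism $\Psi$ of $\C^n$ with $\pi\circ\Psi=\pi$ and a vector $v\ne0$ with $d\pi(v)=0$ such that
\[
(\Psi(Q)+\C v)\cap\Psi(Z)=\varnothing.
\]
\end{definition}

The point of this notion is that separating one face of a set suffices to clear everything beyond that face.

\begin{lemma}\label{lem:face}
Let $\pi:\C^n\to\C^j$ $(j\ge0)$ and $\ell:\C^n\to\C$ be affine, and let $W$ and $Z$ be compact. Assume that $Z$ misses $W\cap\{\Re\ell\le0\}$ and that $W\cap\{\Re\ell=0\}$ is separable from $Z$ over $(\pi,\ell)$. Then there are a neighbourhood $Z'$ of $Z$, a number $\eta>0$, and automorphisms $\tau_k$ preserving $\pi$ and $\ell$ with the following properties: $\tau_k^{\pm1}\to\Id$ locally uniformly on $\{\Re\ell<\eta\}$, and $\tau_k(W)\cap Z'=\varnothing$ for all large $k$.
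\end{lemma}

\begin{proof}
Let $\Psi$ and $v$ be as in the definition. By compactness in $\C^n/\C v$ there are $\eta>0$ and a compact neighbourhood $Z'$ of $Z$, disjoint from $W\cap\{\Re\ell\le0\}$, such that
\begin{equation}\label{eq:wall}
\bigl(\Psi(W\cap\{0\le\Re\ell\le2\eta\})+\C v\bigr)\cap\Psi(Z')=\varnothing.
\end{equation}
Put $\sigma_k(z)=z+e^{k(\ell(z)-\eta)}v$ and $\tau_k=\Psi^{-1}\circ\sigma_k\circ\Psi$. On $W\cap\{\Re\ell\le0\}$ the maps $\tau_k$ tend uniformly to the identity, and on $W\cap\{\Re\ell\ge2\eta\}$ they tend uniformly to infinity. On the rest of $W$ they omit $Z'$ by \eqref{eq:wall}.
\end{proof}

We need the fibred Anders\'en--Lempert theorem (see \cite[Theorem 1.4]{AK} and \cite[Theorem 3.4]{Ku}). Let $d\ge2$, and let $\phi_t$, $t\in[0,1]$, be a smooth isotopy of injective holomorphic maps near a compact set $S\subset\C^j\times\C^d$, with $\phi_0=\Id$, which preserves the projection to $\C^j$. If all the sets $\phi_t(S)$ are polynomially convex, then $\phi_1$ is a uniform limit on $S$ of automorphisms preserving this projection. Below, $\Hscr^k$ denotes Hausdorff measure.

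\begin{lemma}\label{lem:bottom}
Let $\pi:\C^n\to\C^j$ be an affine surjection with $d=n-j\ge2$, and put $E=\{\Re\pi=0\}$. Let $Q\subset E$ be compact and convex, and let $Z$ be a compact set disjoint from $Q$. Then $Q$ is separable from $Z$ over $\pi$ in each of the following cases:
\begin{enumerate}[\rm (a)]
\item $j=1$ and $Q\cup Z$ is polynomially convex;
\item $\pi|_Z$ has finite fibres and $\Hscr^{2d-1}(Z\cap E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use coordinates $(p,w)\in\C^j\times\C^d$ with $\pi(p,w)=p$, and put $J=\pi(Q)$. We may replace $Z$ by its part over $J$; denote its fibres by $Z_p$. Since $\pi(E)$ is totally real, a compact subset of $E$ is polynomially convex if and only if its fibres are. In both cases $Q$ has a compact convex neighbourhood $Q'$ in $E$, disjoint from $Z$, such that $Q'\cup Z$ is polynomially convex. Choose a smooth map $s_0:J\to\C^d$ with graph in the relative interior of $Q'$. Choose a closed ball $\B\subset\C^d$ containing all $Z_p$ in its interior, and a point $s_1\notin\B$.

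We claim that, after a small translation of $s_0$ and $s_1$, there is a homotopy $s_t:J\to\C^d$ between them with $s_t(p)\notin Z_p$ for all $t$ and $p$. In case (b), take $(1-t)s_0+ts_1+a$. The bad values of $a$ form a Lipschitz image of $Z\times[0,1]$, which has measure zero in $\C^d$. In case (a), $J$ is an interval, and $\C^d\setminus Z_p$ is connected and simply connected by (H4). A path from $s_0(p)$ to $s_1$ in $\C^d\setminus Z_p$ also serves for nearby $p$, after moving its initial point. So we can choose paths over the pieces of a subdivision of $J$. At a subdivision point the two paths are homotopic with fixed ends, and this homotopy joins the two choices over a short interval. This proves the claim. By approximation we may take $s_t(p)$ polynomial in $(t,p)$.

Consider the isotopy which is the identity near $Z$ and acts near $Q$ as follows. It first contracts each fibre linearly towards $s_0(p)$ by a small factor, and then translates it by $s_t(p)-s_0(p)$. During the contraction the image of $Q$ lies in $Q'$ and has convex fibres. During the translation its fibres are small convex sets near the points $s_t(p)\notin Z_p$. If the factor is small enough, then by compactness the union of the image with $Z$ has polynomially convex fibres at all times. Hence there is an automorphism $\Psi$ preserving $\pi$ such that $\Psi(Z)\subset J\times\B$ and $\Psi(Q)$ is close to $J\times\{s_1\}$. Choose $v\in\C^d\setminus\{0\}$ such that $s_1+\C v$ misses $\B$.
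\end{proof}

The following proposition is the main result of this section. No convexity is required of $Z$.

\begin{proposition}\label{prop:separation}
Let $1\le j\le m$, $n\ge3$ and $2n>3m$. Let $M$ be a closed subvariety of dimension at most $m$ in a Stein manifold $V$, and let $Z\subset M$ be compact with $\Hscr^{2m}(Z)=0$. Let $\pi:\C^n\to\C^j$ be an affine surjection and $Q\subset E=\{\Re\pi=0\}$ a compact convex set. Then every holomorphic map $f:V\to\C^n$ with $f(Z)\cap Q=\varnothing$ is a limit of holomorphic maps $f'$ such that $Q$ is separable from $f'(Z)$ over $\pi$.
\end{proposition}

\begin{proof}
We use descending induction on $j$. Let $j=m$. Then $d=n-m\ge2$ and $2d-1\ge m$. By Bishop's theorem we may assume that $\pi\circ f|_M$ has discrete fibres. By Eilenberg's inequality, $\Hscr^m(f(Z)\cap E)=0$ after adding a generic small constant to $f$. So Lemma \ref{lem:bottom} (b) applies.

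Now let $j<m$. Choose a compact convex polytope $P\subset E$, disjoint from $f(Z)$, which contains $Q$ in its relative interior. For generic $P$ we have $P=E\cap\bigcap_{i=1}^r\{\Re\ell_i\le0\}$ with all $(\pi,\ell_i)$ affine surjections. We shall repeatedly make the following move.

Suppose that $W\supset P$ is a compact convex subset of $E$, $(\pi,\ell)$ is an affine surjection, $\Re\ell\le0$ on $P$, and $f(Z)$ misses $W\cap\{\Re\ell\le0\}$. By the induction hypothesis, after an arbitrarily small perturbation of $f$ the face $W\cap\{\Re\ell=0\}$ is separable from $f(Z)$ over $(\pi,\ell)$. Lemma \ref{lem:face} gives an automorphism $\tau$, preserving $\pi$ and $\ell$ and close to the identity near $P$, such that $\tau^{-1}\circ f(Z)$ misses $W$. We replace $f$ by $\tau^{-1}\circ f$.

Choose affine coordinates in which $\pi=(z_1,\ldots,z_j)$, and put $\square_a=\{\zeta\in\C:|\Re\zeta|,|\Im\zeta|\le a\}$. Take a box $W'\times\square_a\subset E$ containing $P$, where the last factor refers to $z_n$. We make $r$ moves, with $\ell=\ell_i$ and
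\[
W=(W'\times\square_a)\cap\bigcap_{k>i}\{\Re\ell_k\le0\},\qquad i=1,\ldots,r.
\]
After them $f(Z)$ misses $W'\times\square_a$. Choose $b>a$ with $|z_n|<b$ on $f(Z)$. Four more moves, one for each side of the square, make $f(Z)$ miss $W'\times\square_b$. In these moves $\ell$ is an affine function of $z_n$, so the automorphisms preserve $z_n$ and we still have $|z_n|<b$ on $f(Z)$. Thus $f(Z)$ now misses $W'\times\C$.

Let $\Psi$ be the composition of the automorphisms $\tau^{-1}$ used. The final map equals $\Psi\circ f'$, where $f'$ is as close to the original map as we wish, because each perturbation was chosen after the preceding automorphisms. The map $\Psi$ preserves $\pi$ and is close to the identity on $Q$, so $\Psi(Q)\subset P$. Hence $\Psi(Q)+\C e_n\subset W'\times\C$ misses $\Psi(f'(Z))$.
\end{proof}

\section{Proof of Theorem \ref{th:main} (a)}\label{sec:runge}

By \cite[Theorem 2.1]{F10}, the set $K\cup M$ has a basis of Stein neighbourhoods in which $K$ is holomorphically convex. So we may assume that $X$ is Stein, that $K$ is $\Oscr(X)$-convex, and that $TX$ has a trivialization $\Theta$ equal to $d\Phi_0$ near $K$. Call an embedding $\Phi$ of a compact set {\em adapted} if it is Runge and $d\Phi$ is homotopic to $\Theta$ on that set.

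\begin{proposition}\label{prop:compact}
Let $K\subset X$ and $A\subset M$ be any compact $\Oscr(X)$-convex sets with $K\cap M\subset A$. Every adapted embedding $\Phi_0$ of $K$ is a uniform limit on $K$ of adapted embeddings of $K\cup A$.
\end{proposition}

\begin{proof}
We use induction on $\dim M$. Applying the statement first to $M_{\rm sing}$ and replacing $K$ by $K\cup(A\cap M_{\rm sing})$, we may assume that $A\cap M_{\rm sing}\subset K$. Fix $\epsilon>0$. Let $\Pscr$ consist of the sets $S\in\Sscr$ which have an adapted embedding $\Phi$ with $\sup_K|\Phi-\Phi_0|<\epsilon$. Condition (i) of Lemma \ref{lem:bump} holds. By Lemma \ref{lem:runge}, in (ii) and (iii) it suffices to find an embedding of the larger set, not necessarily Runge, which approximates $\Phi$ near $K$ and has differential homotopic to $\Theta$.

\smallskip
{\em The noncritical case.} Let $B$ be a cap of $S$ in the chart $z$, and let $\Phi$ be an adapted embedding of $S_0$. By \eqref{eq:capconvex} we can fix the following sets:
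\begin{itemize}
\item a compact neighbourhood $C_1$ of $B[-\frac32,0]$ such that $z(C_1)$ is convex and $\Phi(C_1)$ is polynomially convex;
\item disjoint compact neighbourhoods $F$ of $S_{-1}$ and $C_0\subset\mathring C_1$ of $B[-\frac12,0]$ such that $\Phi(F\cup C_0)$ is polynomially convex;
\item a compact convex neighbourhood $W\subset\C^n$ of $z(B[-\frac14,\infty])$ with $W\cap\{x_1\le0\}\subset z(\mathring C_0)$.
\end{itemize}
A biholomorphic map of a convex domain onto a Runge domain is a limit of automorphisms \cite{AL}. So there is an automorphism $\Psi$ such that $\Psi\circ\Phi$ is as close to $z$ as we wish on a given compact subset of $\mathring C_1$. We may thus assume that $\Psi\Phi(C_0)\supset W\cap\{x_1\le0\}$. The set $Z=\Psi\Phi(F)$ then misses $W\cap\{x_1\le0\}$, and its union with the convex face $W\cap\{x_1=0\}$ is polynomially convex. Since $n\ge3$, Lemma \ref{lem:bottom} (a) applies. Lemma \ref{lem:face} gives an automorphism $\tau$ which preserves $z_1$, is close to the identity on $z(C_1)\cap\{x_1\le0\}$, and satisfies $\tau(W)\cap Z=\varnothing$.

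The map $\gamma=(\Psi\Phi)^{-1}\circ\tau\circ z$ is close to the identity on a fixed neighbourhood of $B[-\frac12,-\frac14]$. Split it as $\gamma\circ\beta=\alpha$ and put
\[
\wt\Phi=\Phi\circ\alpha\ \text{ near }S_{-1/4},\qquad
\wt\Phi=\Psi^{-1}\circ\tau\circ z\circ\beta\ \text{ near }B[-\tfrac12,\infty].
\]
The two formulas agree on the overlap, and each defines an injective map. To prove injectivity on $S$ it remains to compare $x\in S_{-1/2}$ with $y\in B[-\frac14,\infty]$. The point $\Psi\wt\Phi(y)$ lies in $\tau(W)$ and has $x_1>-\frac38$. If $x\in S_{-1}$, then $\Psi\wt\Phi(x)\in Z$. If $x\in B[-1,-\frac12]$, then $\Psi\wt\Phi(x)$ has $x_1<-\frac38$. In both cases $\wt\Phi(x)\ne\wt\Phi(y)$.

Thus $\wt\Phi$ is an embedding of $S$. It approximates $\Phi$ near $S_{-1}\supset K$. Since $S$ deformation retracts onto $S_{-1}$, its differential is homotopic to $\Theta$.

\smallskip
{\em The critical case.} Let $D$ be a handle attached to $S$, and let $\Phi$ be an adapted embedding of $S$. Deform $\Theta$ so that it equals $d\Phi$ near $S$. We have $\dim D\le m<n$. By (H4) we can extend $\Phi$ from a neighbourhood of $S$ to a continuous map $g$ on $D$ with $g(D\setminus S)\cap\Phi(S)=\varnothing$. Let $g_1$ be given by Lemma \ref{lem:handle}. Since $2\dim D<2n$, a generic perturbation $g_2$ of $g_1$ is injective on the union of $D$ and a small neighbourhood of $S$. A close holomorphic approximation of $g_2$ from the same lemma is the required embedding of $S\cup D$.
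\end{proof}

To prove Theorem \ref{th:main} (a), exhaust $M$ by compact $\Oscr(M)$-convex sets $A_j$. Let $K_0$ be a compact $\Oscr(X)$-convex neighbourhood of $K$ on which $\Phi_0$ is adapted, and put $U=\mathring K_0$. Suppose that $\Phi_j$ is an adapted embedding of $K_j$. Enlarge $A_{j+1}$ to contain $K_j\cap M$. Proposition \ref{prop:compact} gives an adapted embedding $\Phi_{j+1}$ of $K_j\cup A_{j+1}$ close to $\Phi_j$ on $K_j$. It is also adapted on a small compact $\Oscr(X)$-convex neighbourhood $K_{j+1}$ of this set.

If the approximations are close enough, the maps $\Phi_j$ converge on the open set $\Omega=\bigcup K_j$ to a map $\Phi$ which is a Runge embedding of every $K_j$. So $\Phi$ maps $\Omega$ biholomorphically onto a Runge domain. \qed

\section{Proof of Theorem \ref{th:main} (b) and Theorem \ref{th:criterion}}\label{sec:closed}

Necessity in Theorem \ref{th:criterion} follows from Proposition \ref{prop:necessary}. We may assume that $m\ge1$, and we treat two cases together:
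\[
\text{(I)}\ \ n\ge2m;\qquad\qquad\text{(II)}\ \ M\text{ is smooth of pure dimension $m$ and }2n>3m.
\]
A {\em Runge pair} $(V,M)$ consists of a Runge domain $V\subset\C^n$ and a closed subvariety $M\subset V$ satisfying (I) or (II). The pair {\em fits} a compact polynomially convex set $L$ if $L\subset V$ and, in case (II), its collapse map is null-homotopic on $L$. It then also fits all polynomially convex sets in a small neighbourhood of $L$.

\begin{proposition}\label{prop:ball}
Assume that the Runge pair $(V_0,M_0)$ fits $K$. Given a closed ball $\B$ and $\epsilon>0$, there are a Runge pair $(V,M)$ which fits $\B$ and an injective holomorphic map $\Xi$ from a neighbourhood of $K\cup M_0$ to $V$ such that $\Xi(M_0)=M$ and $\sup_K|\Xi-\Id|<\epsilon$.
\end{proposition}

The next lemma reduces the construction of a new pair to that of a map on a small open set. For an injective holomorphic map $\vartheta$ as in the lemma, let $c_\vartheta:L'\to\Th(\nu)$ be the map which equals $c\circ\vartheta^{-1}$ near $\vartheta(A)$ and the base point elsewhere. Here $c$ is defined by a sufficiently thin tubular neighbourhood.

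\begin{lemma}\label{lem:transfer}
Let $(V,M)$ be a Runge pair and $L'$ a compact polynomially convex set. Let $\vartheta:O\to\C^n$ be an injective holomorphic map on an open set $O\subset V$ such that
\begin{enumerate}[\rm (1)]
\item $A=M\cap\vartheta^{-1}(L')$ is compact and polynomially convex;
\item $d\vartheta:A\to GL_n(\C)$ is null-homotopic;
\item in case {\rm(II)}, $c_\vartheta$ is null-homotopic.
\end{enumerate}
Let $K_0\subset\vartheta^{-1}(L')$ be compact. Then there are a Runge pair $(V',M')$ which fits $L'$ and an injective holomorphic map from a neighbourhood of $K_0\cup M$ to $V'$ which maps $M$ onto $M'$ and approximates $\vartheta$ on $K_0$ as closely as desired.
\end{lemma}

\begin{proof}
Choose an open set $O_1$ with $K_0\cup A\subset O_1\Subset O$. Choose an open neighbourhood $U_1$ of $L'$ whose closure misses $\vartheta(M\cap bO_1)$. The open set $U_2=V\setminus(bO_1\cap\vartheta^{-1}(\overline U_1))$ contains $K_0\cup M$. Glue $U_2$ to $U_1$ by identifying $y\in O_1\cap\vartheta^{-1}(U_1)$ with $\vartheta(y)$. By the choice of $U_2$ the graph of this identification is closed in $U_2\times U_1$, so the result is a Hausdorff complex manifold $X'$. It contains $M$ as a closed subvariety, and $L'\cap M=A$.

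By (1) and (2), the data $(X',M,L',\Id_{U_1})$ satisfy the hypotheses of Theorem \ref{th:main} (a), including \eqref{eq:T}. Let $\Phi:\Omega\to V'$ be the resulting map, close to the identity on a neighbourhood of $L'$. Then $V'\supset L'$, and the collapse map of $(V',\Phi(M))$ is homotopic to $c_\vartheta$ on $L'$. The restriction of $\Phi$ to $\Omega\cap U_2$ is the required map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
Choose a polynomially convex neighbourhood $K'$ of $K$ which $(V_0,M_0)$ fits. We may assume that $K'\subset\B$ and that $K'$ contains the $2\epsilon$-neighbourhood of $K$. Let $\Pscr$ consist of the compact polynomially convex sets $L\supset K'$ for which the conclusion holds with $L$ in place of $\B$. We apply Lemma \ref{lem:bump} to the whole of $\C^n$, starting from $K'$. Its condition (i) is clear.

Let $L\in\Pscr$, with data $(V,M)$ and $\Xi$, and let $L'$ arise from $L$ by adding a cap or a handle. Put $K_0=\Xi(K)\subset\mathring K'$. To prove that $L'\in\Pscr$ it suffices to find $\vartheta$ as in Lemma \ref{lem:transfer} which is defined and arbitrarily close to the identity near $K_0$.

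\smallskip
{\em The noncritical case.} Let $B$ be a cap of $L'$, and write $L_t=L'_t$, so that $L=L_0$. After conjugating by an automorphism, the chart is the identity. Let $A'$ and $B'$ be the neighbourhoods given by the splitting lemma for the Cartan pair $(L_{-1/2},B[-1,0])$.

Choose a small compact polynomially convex neighbourhood $H\subset V\cap(A'\cup B')$ of $L$. Cutting it near $B$ along $\{x_1=-\frac34\}$, write $H=H_-\cup H_+$. Here $H_-\subset A'$ is a compact set close to $L_{-3/4}$, and $H_+\subset B'\cap\{x_1\ge-\frac34\}$ is a compact set close to $B[-\frac34,0]$. Taking for $H$ a generic sublevel set of a plurisubharmonic function, we ensure that $Z=M\cap bH$ satisfies $\Hscr^{2m}(Z)=0$.

Proposition \ref{prop:separation} with $j=1$ gives a holomorphic map $f:V\to\C^n$, close to the identity near $H$, such that $B[0,0]$ is separable from $f(Z)$ over $z_1$. Lemma \ref{lem:face} gives automorphisms $\tau_k$ preserving $z_1$ such that $\tau_k(B)$ misses a fixed neighbourhood of $f(Z)$. Split $\tau_k^{-1}\circ\beta_k=\alpha_k$ on $A'\cap B'$, where $\alpha_k,\beta_k\to\Id$. For large $k$ define a locally biholomorphic map near $H$ by
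\[
\vartheta=\alpha_k\circ f\ \text{ near }H_-,\qquad
\vartheta=\tau_k^{-1}\circ\beta_k\circ f\ \text{ near }H_+.
\]
It is close to the identity near $H_-$. Near $H_+$ it is injective and almost preserves $z_1$, and $\vartheta(Z\cap H_+)\cap B=\varnothing$. Put
\[
A=\{y\in M\cap H_-:\vartheta(y)\in L'\}\cup\{y\in M\cap H_+:\vartheta(y)\in B\}.
\]
The two conditions agree near $H_-\cap H_+$. The compact set $A$ misses $Z$, so $A\subset\mathring H$.

The map $\vartheta$ is injective on $K_0\cup A$. Indeed, suppose that $\vartheta(y)=\vartheta(y')$ with $y\in H_-$ and $y'\in A\cap H_+$. Then $y$ is close to $B[-\frac34,\infty]$, hence close to $H_-\cap H_+$, where the second formula is valid. So $y=y'$. For a small neighbourhood $O$ of $K_0\cup A$, the map $\vartheta|_O$ is therefore injective and $M\cap O\cap\vartheta^{-1}(L')=A$.

To prove (1), note that $\wh A\subset M\cap H$. The map $\vartheta$ is a uniform limit of polynomial maps on $H$, so $\vartheta(\wh A)\subset L'$. This gives $\wh A\cap H_-\subset A$. By Rossi's local maximum principle, $\wh A\cap H_+$ lies in the hull of $(A\cap H_+)\cup(\wh A\cap H_-\cap H_+)$. The map $\vartheta$ sends this set into the convex set $B$, so $\vartheta(\wh A\cap H_+)\subset B$. Thus $\wh A=A$.

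For (2), observe that on $H_+$ the map $d\vartheta$ is homotopic to $d\tau_k^{-1}$. The latter is defined on all of $\C^n$, and for large $k$ it is close to the identity matrix on any given compact subset of $\{x_1\le0\}$. Translating the points of $H_+$ to $\{x_1=-\frac34\}$, we deform $d\vartheta|_H$ to a map with values near the identity matrix. For (3), note that $L'$ deformation retracts onto $L_{-1}$, where $c_\vartheta$ is homotopic to $c$.

\smallskip
{\em The critical case in} (I). Let $L'=L\cup D$, where $D$ is a handle of dimension $k\le n$. Since $(k-1)+2m<2n$, we have $(M+a)\cap bD=\varnothing$ for a generic small $a\in\C^n$. Let $\vartheta(y)=y+a$ on a small neighbourhood $O$ of $L-a$. Then $A=M\cap(L-a)$, and (1) and (2) hold.

\smallskip
{\em The critical case in} (II). Now $bD$ may meet $M$, and we must prolong $M$ across the handle. We construct $G=\vartheta^{-1}$ in three steps. After a small translation of $(V,M)$ we may assume that $M$ is transverse to $bD$.

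{\em Step 1: a continuous map.} The collapse map is null-homotopic on a compact neighbourhood of $L$. So it extends from there to a map $c_1:\C^n\to\Th(\nu)$, which is null-homotopic. Identify the complement of the base point in $\Th(\nu)$ with the tubular neighbourhood of $M$, and make $c_1|_D$ transverse to $M$. Then $R=D\cap c_1^{-1}(M)$ is a compact manifold with $bR\subset bD$ and
\[
\dim R=k-2q\le m-q<m.
\]
Apply (H4) to the pair $(M,M\setminus L)$. It gives a homotopy of $c_1|_R$, fixed near $bR$, after which $R\setminus bR$ is mapped into $M\setminus L$. By the covering homotopy theorem for the normal bundles, this homotopy extends to $D$ without changing $R$.

We thus obtain a compact neighbourhood $D_0$ of $R\cup bD$ in $D$ and a continuous map $g$, equal to the identity near $L$ and defined on all of $D$, such that
\[
g(D_0)\subset V,\qquad D_0\cap g^{-1}(M)=R,\qquad g(R\setminus bR)\cap L=\varnothing.
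\]
Moreover, $c\circ g$ on $L\cup D_0$, extended by the base point, is null-homotopic on $L'$.

{\em Step 2: a totally real immersion.} Apply the first part of Lemma \ref{lem:handle} with the standard trivialization. Then perturb the result generically, so that on $D_0$ it is transverse to $M$ and has no double points in $M$. We keep the notation $g$ and $R=D_0\cap g^{-1}(M)$. The properties from Step 1 persist, and $g(R)$ is now an embedded totally real submanifold of $M$. Choose small polynomially convex neighbourhoods $L_1\subset\mathring L_2$ of $L$ such that $g=\Id$ near $L_2$, $D\cap L_2$ lies in the interior of $D_0$ relative to $D$, and $g$ is injective on $L_2\cup R$.

Let $\chi\ge0$ be a smooth function supported in $\mathring L_1$ and equal to $1$ near $L$. The squared distance from a totally real submanifold is strongly plurisubharmonic near it. Hence for a small $\delta>0$ the function
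\[
u_{R'}=\max\{\dist(\cdot,R')^2-\delta\chi,\,0\},
\]
extended by zero near $L$, is plurisubharmonic on a neighbourhood $U$ of $L\cup g(R)$. This holds with the same $\delta$ and $U$ for all submanifolds $R'$ which are $\Cscr^3$-close to $g(R)$. The zero set of $u_{R'}$ lies in $L_1\cup R'$.

Apply Lemma \ref{lem:real} in $Y=M$ to $g(R)$ and the polynomially convex set $N=M\cap L_2\cap L'$. Extend the resulting diffeomorphism to a small diffeomorphism of $V$ which is the identity near $L_1$, and compose $g$ with it. Now the hull of $(M\cap L)\cup g(R)$ lies in $U$.

{\em Step 3: holomorphic approximation.} Let $G$ be a holomorphic immersion near $L'$ given by Lemma \ref{lem:handle}, close to $g$ in $\Cscr^3(D)$ and near $L_1$. By transversality, $R_G=D_0\cap G^{-1}(M)$ is close to $R$, and $R'=G(R_G)$ is $\Cscr^3$-close to $g(R)$. The map $G$ is injective on a neighbourhood $O'$ of $L_1\cup R_G$. We can choose $O'$ such that $O'\cap D\subset D_0$ and $L_1\subset G(O')\subset V$. Put $O=G(O')$ and $\vartheta=(G|_{O'})^{-1}$. Then
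\[
A=M\cap\vartheta^{-1}(L')=(M\cap G(L))\cup R'
\]
is compact, and $\wh A\subset U$ by (H1). Since $u_{R'}$ vanishes on $A$, it vanishes on $\wh A$. So $\wh A\subset L_1\cup R'\subset O$. The Oka--Weil theorem gives $\vartheta(\wh A)\subset L'$, and hence $\wh A=A$. This proves (1). Condition (2) holds because $dG$ is null-homotopic, and (3) holds by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (b) and of sufficiency in Theorem \ref{th:criterion}]
By Theorem \ref{th:main} (a) we may assume that $(X,M)=(V_0,M_0)$ is a Runge pair which fits $K$, and that $\Phi_0=\Id$. Choose small polynomially convex neighbourhoods $K_0\subset\mathring L_0$ of $K$ which the pair fits, and an exhaustion of $M$ by compact sets $A_j$.

We construct inductively Runge pairs $(V_j,M_j)$ fitting sets $L_j$, compact sets $K_j\subset X$, and injective holomorphic maps $\Phi_j$ near $K_j\cup M$, with $\Phi_j(M)=M_j$ and $\Phi_j(K_j)\subset\mathring L_j$. Given these for the index $j$, let $\B_{j+1}$ be a ball centred at $0$, of radius $r_{j+1}\ge j+2$, which contains the $1$-neighbourhood of $L_j$. Proposition \ref{prop:ball} gives a pair $(V_{j+1},M_{j+1})$ fitting $\B_{j+1}$ and a map $\Xi_j$ with $|\Xi_j-\Id|<\epsilon_j$ on $L_j$. Put $\Phi_{j+1}=\Xi_j\circ\Phi_j$.

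Choose a compact $\Oscr(M_{j+1})$-convex set $A$ containing $M_{j+1}\cap\B_{j+1}$ and $\Phi_{j+1}(A_{j+1})$. By (H3) and Lemma \ref{lem:null}, the new pair fits a polynomially convex neighbourhood $L_{j+1}$ of $\B_{j+1}\cup A$. Let $K_{j+1}$ be a small compact neighbourhood of $K_j\cup A_{j+1}$. This completes the induction.

If the numbers $\epsilon_j$ decrease fast enough, with $\sum\epsilon_j<1$, then $\Phi_j$ converges on the open set $\bigcup K_j\supset K_0\cup M$ to an injective holomorphic map $\Phi$, close to the identity on $K_0$.

To see that $\Phi|_M$ is proper, let $x\in M$ and $|\Phi(x)|<r_i-1$. Then $|\Phi_j(x)|<r_i-1$ for large $j$. For $j\ge i$ the set $\Xi_j(\B_i)$ contains the ball of radius $r_i-\epsilon_j$, and $\Xi_j$ is injective on $\B_i\cup M_j$. So $|\Phi_{j+1}(x)|<r_i-\epsilon_j$ implies $\Phi_j(x)\in\B_i$ and $|\Phi_j(x)|<|\Phi_{j+1}(x)|+\epsilon_j$. Descending in $j$, we find that $\Phi_i(x)\in\B_i$. The set $M\cap\Phi_i^{-1}(\B_i)$ is compact, because $M_i$ is closed in $V_i\supset\B_i$. Hence $\Phi(M)$ is closed in $\C^n$.

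Finally, let $K'\subset\mathring K_0$ be a fixed polynomially convex neighbourhood of $K$. If $\Phi$ is close enough to the identity on $K_0$, then $\Phi(K')$ is polynomially convex. By (H3) and an exhaustion as at the end of Section \ref{sec:runge}, the set $\Phi(K')\cup\Phi(M)$ has a Runge neighbourhood contained in the image of $\Phi$. Its preimage is the required domain $\Omega$.
\end{proof}

\end{document}
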